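\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}\def\G{\mathcal G}
\def\K{\mathcal K}\def\N{\mathcal N}\def\O{\mathcal O}\def\R{\mathcal R}
\def\T{\mathcal T}\def\V{\mathcal V}\def\W{\mathcal W}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\g{\mathfrak g}\def\quot{/\!\!/}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
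\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tp}{top}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}

\title[GIT quotient stacks in arbitrary characteristic]{Semi-orthogonal decompositions of GIT quotient stacks in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a reductive group $G$ act on a smooth variety $X$ with a good quotient $X\quot G$. In characteristic zero, \v Spenko and Van den Bergh decomposed the derived category of the stack $X/G$ into derived categories of coherent algebras on $X\quot G$. We remove the hypothesis on the characteristic, without assuming anything about stabilizers or good filtrations. The parts are derived categories of coherent DG-algebras on $X\quot G$, and they are smooth over affine opens. The DG-algebras themselves are locally smooth exactly when the $G$-cohomology of $\O_X$ is bounded. If taking invariants is exact they may be chosen to be ordinary algebras. In every positive characteristic we give an example for which no decomposition by ordinary algebras exists.
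\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
We work over an algebraically closed field $k$ of arbitrary characteristic. A variety is a reduced separated $k$-scheme of finite type, possibly disconnected. We call an affine group scheme $G$ of finite type \emph{reductive} if the identity component of $G_{\rm red}$ is reductive in the usual sense. In particular all finite group schemes are allowed. For a noetherian stack $\mathcal X$ put $\D(\mathcal X)=D^b_{\rm coh}(\mathcal X)$. Triangulated categories carry their standard DG-enhancements. Pullbacks, fibers and tensor products of complexes are derived.

Let a reductive group $G$ act on a smooth variety $X$. Suppose there is a \emph{good quotient}, that is, an affine invariant morphism $\pi:X\to X\quot G$ with $\O_{X\quot G}=(\pi_*\O_X)^G$. This holds for affine varieties and for the semi-stable loci of geometric invariant theory. Let $\pi_s:X/G\to X\quot G$ be the induced map. In positive characteristic $\pi_{s*}$ need not be exact, nor even of finite cohomological dimension.

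As in \cite{SVdB}, $\widetilde\D_{X/G}$ denotes the presheaf $U\mapsto\D(\pi^{-1}(U)/G)$ on $X\quot G$. By a semi-orthogonal decomposition of it we mean one for each open $U$, compatibly with restriction. In $\la\dots,\D_{-1},\D_0\ra$ there are no non-zero morphisms from right to left, and every object is a finite extension of objects in the parts.

\begin{definition}
A sheaf $\Lambda$ of DG-algebras over the structure sheaf of a noetherian scheme is \emph{coherent} if $\bigoplus_nH^n(\Lambda)$ is a coherent sheaf. In that case $\D(\Lambda)$ is the derived category of right DG-modules with coherent total cohomology, and $\widetilde\D_\Lambda(U)=\D(\Lambda|U)$. We say $\Lambda$ is \emph{ordinary} if it is concentrated in degree zero.

A DG-algebra over $k$ is \emph{smooth} if it is perfect as a bimodule. A triangulated category is \emph{smooth} if it is equivalent to $\Perf(A)$ for a smooth DG-algebra $A$.
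\end{definition}

\begin{theorem}\label{main}
For $X$ and $G$ as above there are coherent DG-algebras $\Lambda_0,\Lambda_1,\dots$ on $X\quot G$ and a semi-orthogonal decomposition
\[
\widetilde\D_{X/G}=\la\dots,\widetilde\D_{-2},\widetilde\D_{-1},\widetilde\D_0\ra,\qquad \widetilde\D_{-i}\cong\widetilde\D_{\Lambda_i},
\]
with the following properties, in which $U\subset X\quot G$ is any affine open.
\begin{enumerate}
\item Every $\widetilde\D_{-i}(U)$ is smooth.
\item The following are equivalent:
\begin{enumerate}
\item $H^n(G,k[\pi^{-1}(U)])=0$ for $n\gg0$;
\item the DG-algebra $R\Gamma(U,\Lambda_i)$ is smooth for all $i$;
\item $\D(\Lambda_i|U)=\Perf(\Lambda_i|U)$ for all $i$.
\end{enumerate}
\item If $\pi_{s*}$ is exact, then the $\Lambda_i$ are ordinary and the rings $\Lambda_i(U)$ have finite global dimension.
\end{enumerate}
\end{theorem}

In characteristic zero $\pi_{s*}$ is always exact, and (3) gives back the existence statement in the main theorem of \v Spenko and Van den Bergh \cite[Theorem 1.1.2]{SVdB}. Their work was recently extended by Bu, P\u adurariu and Toda \cite{BPT} to quasi-symmetric, quasi-smooth stacks over $\mathbb C$ with a good moduli space. That hypothesis includes the exactness of $\pi_{s*}$, and the point of Theorem \ref{main} is to dispense with it. Unlike \cite{BPT}, we treat only smooth quotient stacks. The decompositions in \cite{BFK,HL} are of a different kind: they split off the unstable strata and leave the semi-stable part undivided.

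\subsection{The parts of the decomposition}\label{parts}
By \S\ref{connected} we may take $G$ smooth and connected. Let $\g$ be its Lie algebra, $T$ a maximal torus, $W$ the Weyl group and $Y(T)$ the cocharacter lattice. Fix a dominant chamber and a rational $W$-invariant inner product $(-,-)$ on $Y(T)_\QQ$, with norm $|-|$. Weights with respect to a rational cocharacter are defined by scaling.

If a rational cocharacter $\nu$ acts on a finite dimensional space $M$, let $\|M\|_\nu$ be the sum of the absolute values of its weights. For a complex $M$ let $\tp_\nu M$ be the largest weight in $H^*(M)$, or $-\infty$ if $M$ is acyclic. A representation of a torus is \emph{quasi-symmetric} if its weights on each line through the origin add up to zero. Let $\T$ be the tangent bundle of $X$.

\begin{definition}
A \emph{window datum} $(\V,t,\delta)$ consists of a rational number $t\ge1$, a class $\delta\in\Pic(X/G)_\QQ$, and an equivariant vector bundle $\V$ with the following property: for every $x\in X(k)$ and every torus fixing $x$, the representation $\V_x$ is quasi-symmetric and contains a copy of $\T_x$. For $\nu$ fixing $x$ put
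\[
h_x(\nu)=\frac t4\|\V_x\|_\nu-\frac14\|\g\|_\nu+\wt_\nu\delta_x .
\]
The \emph{window} $\W\subset\D(X/G)$ consists of those $F$ with $\tp_\nu F_x\le h_x(\nu)$ for all $\nu\in Y(T)_\QQ$ and all $x\in X^\nu(k)$.
\end{definition}

One may always take $\V=\T\oplus\T^\vee$. For $\lambda\in Y(T)_\QQ$ let $(-)^\lambda$ denote fixed points, $(-)^{\lambda,-}$ the repeller, and $(-)^{\lambda>0}$ the part of positive weight. The form $(\lambda,-)$ is a rational character of $G^\lambda$. We let $\W_\lambda\subset\D(X^\lambda/G^\lambda)$ be the window for the datum $(\V^\lambda,t,\delta_\lambda)$, where
\[
\delta_\lambda=\delta+\frac t2\det\V^{\lambda>0}-\frac12\det\g^{\lambda>0}+(\lambda,-).
\]
Finally put $\Phi_\lambda=Rj_*q^*$ for the maps
\[
X^\lambda/G^\lambda\xleftarrow{\ q\ }X^{\lambda,-}/G^{\lambda,-}\xrightarrow{\ j\ }X/G .
\]

\begin{theorem}\label{sod}
Fix a window datum. For a suitable integer $m>0$, list the dominant elements $0=\lambda_0,\lambda_1,\dots$ of $\frac1mY(T)$ in order of non-decreasing length. Then $\Phi_{\lambda_i}$ is fully faithful on $\W_{\lambda_i}$, and
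\[
\D(X/G)=\la\dots,\Phi_{\lambda_2}\W_{\lambda_2},\Phi_{\lambda_1}\W_{\lambda_1},\W\ra .
\]
The same holds, with the same $\lambda_i$, over every open subset of $X\quot G$.
\end{theorem}

Some of the parts may be zero. For $k=\mathbb C$, $\V=\T$ and $t=1$ this is, up to conventions, the decomposition of \cite{BPT}, and we have taken the indexing and the ordering from there. For the description of windows by weights see also \cite{HL,HLS}. In two cases we obtain generators of the form used in \cite{SVdB}.

\begin{proposition}\label{explicit}
Suppose that $\pi_{s*}$ is exact or that $X$ is a representation. Fix a finite affine cover of $X\quot G$. For a suitable window datum there are finite dimensional $G^{\lambda_i}$-modules $M_i$ such that $M_i\otimes\O_{X^{\lambda_i}}$ classically generates $\W_{\lambda_i}$ over each member of the cover. In particular, for every representation $X$ the parts are the perfect derived categories of the smooth DG-algebras $R\Gamma(G^{\lambda_i},\End(M_i)\otimes k[X^{\lambda_i}])$.
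\end{proposition}

\subsection{Sharpness}
The statement of \cite{SVdB} does not survive unchanged in positive characteristic, however the decomposition is chosen.

\begin{theorem}\label{sharp}
Let $X$ be affine.
\begin{enumerate}
\item If $\D(X/G)$ has a semi-orthogonal decomposition into categories $\Perf(\Lambda)$ for coherent DG-algebras $\Lambda$, then $H^n(G,k[X])=0$ for $n\gg0$. If these algebras are ordinary, then $H^n(G,k[X])=0$ for all $n>0$.
\item In every positive characteristic there is a smooth affine $\GL_2$-variety $X$ of dimension $7$ such that $\D(X/\GL_2)$ has no semi-orthogonal decomposition into categories $\D(\Lambda)$ for ordinary coherent algebras $\Lambda$, whatever their global dimension.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
The argument of \cite{SVdB} uses Luna's slice theorem and the fact that the bundles $M\otimes\O_X$, for $G$-modules $M$, generate locally. Neither is available here. For instance, let $G=\ZZ/2$ act on $X=G_m$ by inversion in characteristic $2$. The ideal $I$ of the fixed point is a free $kG$-module, so $\Hom^*(M\otimes\O_X,I)$ is always bounded. However $\Hom^*(I,I)=H^*(G,k[X])$ is not.

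In \S\ref{weights} we estimate the weights of $\Phi_\lambda E$ directly, by localization on a flag variety. This gives Theorem \ref{sod}. In \S\ref{smoothness} we use a compactification of $G$ to replace the diagonal of $X/G$ by a coherent complex, and deduce that windows are smooth. In \S\ref{algebras} we pass to Koszul duals, which are coherent by a theorem of Touz\'e and van der Kallen. Proposition \ref{explicit} and Theorem \ref{sharp} are proved in \S\ref{bundles} and \S\ref{obstructions}.

\section{Preliminaries}
\subsection{Reduction to connected groups}\label{connected}
Embed $G$ in $\GL_n$. The quotient of $\GL_n$ by the identity component of $G_{\rm red}$ is affine \cite{Ri}. It maps finitely onto $\GL_n/G$, which is therefore affine too. Hence $X'=\GL_n\times^GX$ is a smooth variety, affine over $X\quot G$, and $X'/\GL_n=X/G$. Theorem \ref{main} depends only on the stack. \emph{Until \S\ref{obstructions} we therefore assume that $G$ is smooth and connected.}

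\subsection{Repellers}
Over an affine open of $X\quot G$, the closed subscheme $X^{\lambda,-}\subset X$ is defined by the functions of negative $\lambda$-weight. Its coordinate ring is non-negatively graded, and the part of degree zero is the coordinate ring of $X^\lambda$. Both $X^\lambda$ and $X^{\lambda,-}$ are smooth \cite[Proposition 1.4.20]{Dr}. The normal space to $X^{\lambda,-}$ at $z\in X^\lambda$ is $\T_z^{\lambda>0}$. The group $G^{\lambda,-}$ is parabolic with Levi factor $G^\lambda$, so $j$ is proper.

The weights of a complex always mean those of its cohomology. The following facts are standard in the theory of windows \cite{HL}. We include proofs which do not depend on the characteristic.

\begin{lemma}\label{nakayama}
Let $B$ be a non-negatively graded commutative ring, $M$ a perfect complex of graded modules, and $\bar M=M\otimes_BB_0$. Suppose all fibers of $\bar M$ have weights $\ge a$. Then $M\otimes_BN$ has weights $\ge a+b$ for every module $N$ with weights $\ge b$, and $M\to\bar M$ is a quasi-isomorphism in weight $a$.
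\end{lemma}
\begin{proof}
Represent $M$ by a bounded complex of finitely generated graded projectives, and filter by the degrees of generators. The subquotients are $B\otimes_{B_0}\bar M_n$. For $n<a$ the perfect complex $\bar M_n$ has zero fibers, so it is acyclic.
\end{proof}

\begin{lemma}\label{unipotent}
Let $H=H_u\rtimes L$ be a smooth affine group. Let $\lambda$ be a central cocharacter of $L$ with positive weights on the augmentation ideal $I$ of $k[H_u]$. If $M$ is a bounded complex of $H$-modules with weights $\ge0$, then $R\Gamma(H,M)\to R\Gamma(L,M_0)$ is an isomorphism.
\end{lemma}
\begin{proof}
We have $R\Gamma(H,M)=R\Gamma(L,R\Gamma(H_u,M)_0)$. Compute $R\Gamma(H_u,M)$ by the normalized Hochschild complex, with columns $M\otimes I^{\otimes n}$. For $n>0$ these are acyclic in weight zero.
\end{proof}

\subsection{Local cohomology}\label{local}
Let $C$ be a smooth closed subvariety of codimension $c$ in a smooth variety, with normal bundle $\N$. The local cohomology of $\O$ along $C$ is a sheaf placed in degree $c$. It has a canonical increasing exhaustive filtration with subquotients
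\begin{equation}\label{graded}
\det\N\otimes(\Sym^l\N^\vee)^\vee,\qquad l\ge0 .
\end{equation}
The use of this filtration to bound weights goes back to Teleman \cite{Te}.

\begin{lemma}\label{localization}
Let $G_m$ act on a smooth connected projective variety $Q$, and let $\K$ be an equivariant perfect complex. For a fixed point $y$ let $m(y)$ be $\tp\K_y$ plus the sum of the negative tangent weights at $y$.
\begin{enumerate}
\item We have $\tp R\Gamma(Q,\K)\le\max_ym(y)$.
\item Suppose that all tangent weights at $y_0$ are positive, that $m(y_0)\le w$, and that $m(y)<w$ for $y\ne y_0$. Then $R\Gamma(Q,\K)\to\K_{y_0}$ is a quasi-isomorphism in weight $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{BB1,BB2}, $Q$ has a filtration by closed subsets whose differences are the attracting cells $C$ of the fixed components. A cell is smooth and affine over its fixed component. Its functions have weights $\le0$, and its normal bundle has the negative tangent weights. By \eqref{graded} and Lemma \ref{nakayama}, with the grading reversed, the weights of $R\Gamma_C(\K)$ are at most the maximum of $m(y)$ over the fixed points of $C$. This gives (1). In (2) the cell of $y_0$ is open, and no other cell contributes in weight $w$. Apply the last assertion of Lemma \ref{nakayama} to this cell.
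\end{proof}

\subsection{Finiteness results}
A collection of objects \emph{classically generates} the smallest thick subcategory containing it. A compact object lying in the localizing subcategory generated by some compact objects lies in the subcategory they classically generate \cite[Lemma 2.2]{Ne}.

\begin{theorem}[\cite{TvdK}]\label{tvdk}
If $X$ is affine, then $H^*(G,k[X])$ is a finitely generated $k$-algebra, and $H^*(G,M)$ is a finitely generated module over it for every finitely generated equivariant $k[X]$-module $M$.
\end{theorem}

\begin{lemma}\label{ghost}
Let $A$ be a smooth DG-algebra such that $H^*(A)$ is right noetherian. A DG-module $M$ with $H^*(M)$ finitely generated over $H^*(A)$ is perfect.
\end{lemma}
\begin{proof}
This is the usual ghost argument (cf.\ \cite{Ro}). By smoothness $M=M\otimes_AA$ is a summand of an extension of finitely many, say $n$, free modules. Hence any composition $M\to M_1\to\dots\to M_n$ of maps which vanish on cohomology is zero. By the noetherian hypothesis we can choose such maps with finitely generated free fibers. Then $M$ is a summand of the fiber of $M\to M_n$, which is perfect.
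\end{proof}

\section{Construction of the semi-orthogonal decomposition}\label{weights}
\subsection{Weights of induced complexes}
Fix a window datum. The number $h_x(\nu)$ is invariant under conjugation of the pair $(x,\nu)$, and it is locally constant in $x\in X^\nu$. Let $h^\lambda$ be the function defining $\W_\lambda$.

Let $\lambda,\nu$ be rational cocharacters of a torus acting on $M$, with weights $\beta$. Put
\[
d_{\lambda,\nu}(M)=\sum_{\la\lambda,\beta\ra>0}\max(0,-\la\nu,\beta\ra).
\]
If $M$ is quasi-symmetric, then by considering one line at a time we find
\begin{align*}
\|M\|_\nu&=\|M^\lambda\|_\nu+2\|M^{\lambda>0}\|_\nu,\\
\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}\|M\|_{\lambda+\epsilon\nu}&=\|M^\lambda\|_\nu+2\wt_\nu\det M^{\lambda>0}=\|M\|_\nu-4d_{\lambda,\nu}(M).
\end{align*}
Apply this to $\V_z$ and $\g$, for $z\in X^\lambda\cap X^\nu$. As $t\,d_{\lambda,\nu}(\V_z)\ge d_{\lambda,\nu}(\T_z)$, we obtain
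\begin{gather}
h^\lambda_z(\nu)=(\lambda,\nu)+\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}h_z(\lambda+\epsilon\nu),\label{derivative}\\
h^\lambda_z(\nu)+d_{\lambda,\nu}(\T_z)-d_{\lambda,\nu}(\g)\le h_z(\nu)+(\lambda,\nu).\label{inequality}
\end{gather}
Taking $\nu=\pm\lambda$ in \eqref{derivative} shows that the objects of $\W_\lambda$ are pure of $\lambda$-weight
\[
w_\lambda(z)=h_z(\lambda)+|\lambda|^2,
\]
a locally constant function on $X^\lambda$. For $F\in\D(X/G)$ let $\Psi_\lambda F\in\D(X^\lambda/G^\lambda)$ be the summand of $F|X^\lambda$ of weight $w_\lambda$. For $E\in\W_\lambda$, restricting the counit $j^*Rj_*q^*E\to q^*E$ to $X^\lambda$ gives a map $\varepsilon_E:\Psi_\lambda\Phi_\lambda E\to E$.

\begin{proposition}\label{estimate}
Let $E\in\W_\lambda$.
\begin{enumerate}
\item For $\nu\in Y(T)_\QQ$ and $x\in X^\nu$ we have
\[
\tp_\nu(\Phi_\lambda E)_x\le h_x(\nu)+\max_{w\in W}(\lambda,w\nu).
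\]
\item The map $\varepsilon_E$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $P=G^{\lambda,-}$ and $S=X^{\lambda,-}$. Let $\iota:S\to X$ be the inclusion and $\N$ its normal bundle. The map $j$ corresponds to $G\times^PS\subset G/P\times X\to X$. By base change $(\Phi_\lambda E)_x=R\Gamma(G/P,\K)$, where $\K$ is a $\nu$-equivariant perfect complex whose fiber at $gP$ is $(\iota_*q^*E)_{g^{-1}x}$.

Let $gP$ be fixed by $\nu$. Then $g^{-1}\nu g$ is a rational cocharacter of $P$. After changing $g$ in its coset we may assume that $\nu'=g^{-1}\nu g$ lies in $Y(T)_\QQ$, and hence in $W\nu$. Put $x'=g^{-1}x$. If $x'\notin S$ then $\K_{gP}=0$. Otherwise put $z=q(x')$. The orbit map of $x'$ under $\lambda$ joins $x'$ to $z$ inside $S\cap X^{\nu'}$. Consequently $h_z(\nu')=h_x(\nu)$, and $\N_{x'}$ has the same $\nu'$-weights as $\T_z^{\lambda>0}$.

The fiber $(\iota_*q^*E)_{x'}$ has a finite filtration with subquotients
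\begin{equation}\label{koszul}
E_z\otimes{\textstyle\bigwedge^l}\N_{x'}^\vee[l].
\end{equation}
So its weights are at most $h^\lambda_z(\nu')+d_{\lambda,\nu'}(\T_z)$. The tangent weights of $G/P$ at $gP$ are the $\nu'$-weights of $\g^{\lambda>0}$, and the negative ones add up to $-d_{\lambda,\nu'}(\g)$. In the notation of Lemma \ref{localization}, \eqref{inequality} now gives
\[
m(gP)\le h_x(\nu)+(\lambda,\nu').
\]
This proves (1).

For (2) take $\nu=\lambda$. If $gP\ne P$ then $\nu'\ne\lambda$, so $m(gP)<w_\lambda(x)$. At the point $P$ all tangent weights are positive. By Lemma \ref{localization}(2), $(\Phi_\lambda E)_x\to\K_P$ is a quasi-isomorphism in weight $w_\lambda(x)$. So is the projection $\K_P\to E_x$ onto the term $l=0$ of \eqref{koszul}, since $\N_x^\vee$ has negative weights. In this weight the composition is the fiber of $\varepsilon_E$ at $x$. Hence the cone of $\varepsilon_E$ has zero fibers.
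\end{proof}

\begin{lemma}\label{adjunction}
Let $E\in\W_\lambda$, and let $F\in\D(X/G)$ satisfy $\tp_\lambda F_z\le w_\lambda(z)$ for all $z\in X^\lambda$. Then $f\mapsto\varepsilon_E\circ\Psi_\lambda f$ is a bijection
\[
\Hom(F,\Phi_\lambda E)\to\Hom(\Psi_\lambda F,E).
\]
\end{lemma}
\begin{proof}
The fibers of $M=j^*F^\vee\otimes q^*E$ along $X^\lambda$ have weights $\ge0$. By Lemmas \ref{nakayama} and \ref{unipotent}, applied over affine opens of $X\quot G$, restriction gives an isomorphism
\[
R\Gamma(X^{\lambda,-}/G^{\lambda,-},M)\cong R\Gamma(X^\lambda/G^\lambda,(M|X^\lambda)_0).
\]
The two sides are $\RHom(F,\Phi_\lambda E)$ and $\RHom(\Psi_\lambda F,E)$.
\end{proof}

\subsection{Proof of Theorem \ref{sod}}\label{proofsod}
Define the \emph{level} $r(F)$ of $F\in\D(X/G)$ as the least $r\ge0$ such that
\[
\tp_\nu F_x\le h_x(\nu)+r|\nu|\qquad\text{for all }\nu\in Y(T)_\QQ,\ x\in X^\nu .
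\]
Thus $\W$ consists of the objects of level zero.

\begin{lemma}\label{level}
Levels are finite, and there is an integer $m>0$ for which the following hold.
\begin{enumerate}
\item If $r(F)>0$, there is a dominant $\lambda\in\frac1mY(T)$ with $|\lambda|=r(F)$ and $\Psi_\lambda F\ne0$.
\item If $\lambda\ne0$ and $r(F)\le|\lambda|$, then $\Psi_\lambda F\in\W_\lambda$.
\end{enumerate}
The same $m$ works over all open subsets of $X\quot G$.
\end{lemma}
\begin{proof}
Let $T_x$ be the largest subtorus of $T$ fixing $x$. We regard $h_x$ as a function on $Y(T_x)_\RR$. It is linear and rational on the cones of a rational fan. Only finitely many pairs $(T_x,h_x)$ occur, and we fix a fan for each. For a given $F$, only finitely many characters $\chi$ of the $T_x$ occur in the $F_x$. So $r=r(F)$ is finite. If it is positive, it is the maximum of finitely many functions $\chi-h_x$ on unit spheres.

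In that case choose $x$, $\chi$ and $\lambda\in Y(T_x)_\RR$ with $|\lambda|=r$ such that the non-positive function $\nu\mapsto\la\nu,\chi\ra-h_x(\nu)-r|\nu|$ vanishes at $\lambda$. Let $\sigma$ be the cone containing $\lambda$ in its relative interior. Differentiating along $\sigma$ shows that $(\lambda,-)$ agrees with $\chi-h_x$ on $\sigma$. This determines $\lambda$ inside the span of $\sigma$. As $\chi$ is integral, $\lambda$ is rational, with a denominator depending only on $(h_x,\sigma)$. Moreover $\la\lambda,\chi\ra=w_\lambda(x)$, so $\Psi_\lambda F\ne0$. Conjugating by $W$ gives (1).

For (2), let $x\in X^\lambda\cap X^\nu$ and let $\chi$ occur in $(\Psi_\lambda F)_x$. For $\epsilon\ge0$ we have
\[
\la\lambda+\epsilon\nu,\chi\ra\le h_x(\lambda+\epsilon\nu)+|\lambda|\,|\lambda+\epsilon\nu|,
\]
with equality at $\epsilon=0$. By \eqref{derivative}, differentiating gives $\la\nu,\chi\ra\le h^\lambda_x(\nu)$.
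\end{proof}

\begin{proof}[Proof of Theorem \ref{sod}]
By Proposition \ref{estimate}(1), the objects of $\Phi_\lambda\W_\lambda$ have level $\le|\lambda|$. Lemma \ref{adjunction} and Proposition \ref{estimate}(2) then show that $\Phi_\lambda$ is fully faithful on $\W_\lambda$.

Let $\lambda\ne\mu$ be dominant with $|\lambda|\le|\mu|$. Then $(\lambda,w\mu)<|\mu|^2$ for all $w\in W$, and so
\begin{equation}\label{orthogonal}
\Psi_\mu\Phi_\lambda\W_\lambda=0 .
\end{equation}
By Lemma \ref{adjunction}, $\Hom(\Phi_\lambda\W_\lambda,\Phi_\mu\W_\mu)=0$.

It remains to prove generation. For $F$ of positive level let $i$ be the largest index with $|\lambda_i|=r(F)$ and $\Psi_{\lambda_i}F\ne0$, and put $\lambda=\lambda_i$. By Lemmas \ref{level}(2) and \ref{adjunction}, the identity of $\Psi_\lambda F$ gives a triangle
\begin{equation}\label{triangle}
F'\to F\to\Phi_\lambda\Psi_\lambda F\to
\end{equation}
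with $r(F')\le|\lambda|$. Proposition \ref{estimate}(2) gives $\Psi_\lambda F'=0$. By \eqref{orthogonal}, $\Psi_\mu F'=\Psi_\mu F$ for the other dominant $\mu$ of the same length. So either $F'\in\W$, or the index attached to $F'$ is smaller than $i$. We conclude by induction. All the constructions commute with restriction to opens of $X\quot G$.
\end{proof}

The proof also shows that the parts with $|\lambda_i|\le c$ generate precisely the objects of level $\le c$.

\begin{corollary}\label{admissible}
The inclusion $\W\subset\D(X/G)$ has a right and a left adjoint.
\end{corollary}
\begin{proof}
Theorem \ref{sod} provides the right adjoint. The duality $F\mapsto F^\vee$ exchanges the windows for $(\V,t,\delta)$ and $(\V,t,-\delta)$, so there is also a left adjoint.
\end{proof}

\section{Smoothness of windows}\label{smoothness}
In this section $X$ is affine.

\subsection{A coherent substitute for the diagonal}
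The diagonal $\Delta$ of $X/G$ is affine but in general not finite, so $\Delta_*\O$ is not coherent. We will show that a window cannot distinguish it from a coherent complex. For a related use of compactified group actions to produce kernels, see \cite{BDF}.

We need the toroidal embeddings of $G$, which exist in all characteristics \cite[Propositions 6.2.3, 6.2.4]{BK}. Let $B_u^+$ and $B_u^-$ be the unipotent groups generated by the positive and negative root groups. Let $\Sigma$ be a regular fan whose support is the dominant chamber. There is a smooth complete $G\times G$-variety $\bar G$, containing $G$ as a dense open subset with action $(g_1,g_2)g=g_1gg_2^{-1}$, with the following properties.
\begin{itemize}
\item If $\bar T_\sigma$ is the affine toric variety of $\sigma\in\Sigma$, then multiplication extends to an open immersion $B_u^+\times\bar T_\sigma\times B_u^-\to\bar G$.
\item The orbits of $\bar G$ are indexed by $\Sigma$, and in these charts they correspond to the $T$-orbits of $\bar T_\sigma$. The orbit $O_\sigma$ contains $z_\sigma=\lim_{a\to0}\lambda(a)$, where $\lambda\in Y(T)$ is any point in the relative interior of $\sigma$.
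\end{itemize}
In particular $D=\bar G\setminus G$ is a normal crossings divisor.

Fix $\sigma\ne0$ and such a $\lambda$, and put $\tilde\lambda=(\lambda,-\lambda)\in Y(T\times T)$. Let $T_\sigma$ be the subtorus spanned by $\sigma$, and let $H_u$ be the unipotent radical of $(G\times G)^{\tilde\lambda,-}$. Taking the limit of $g_1\lambda(a)g_2^{-1}$ shows that the stabilizer $H_\sigma$ of $z_\sigma$ contains
\[
H_u\rtimes\{(l_1,l_2)\in G^\lambda\times G^\lambda\mid l_1l_2^{-1}\in T_\sigma\}.
\]
In the chart one sees that the orbit map is smooth and that $O_\sigma$ has codimension $\dim\sigma$. So $H_\sigma$ is smooth of dimension $\dim G+\dim\sigma$, and the displayed group is its identity component. By Lemma \ref{unipotent} and the Hochschild--Serre spectral sequence,
\begin{equation}\label{acyclic}
R\Gamma(H_\sigma,M)=0\quad\text{if $M$ is bounded with positive $\tilde\lambda$-weights.}
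\end{equation}
The cocharacter $\tilde\lambda$ acts on $\bar T_\sigma$ through $2\lambda$. Hence its weights on the normal space to $O_\sigma$ at $z_\sigma$, and on $\O(D)_{z_\sigma}$, are positive.

\begin{proposition}\label{diagonal}
There are an object $C\in\D(X/G\times X/G)$ and a map $C\to\Delta_*\O$ which induces, for all $F_1,F_2\in\W$, an isomorphism
\[
R\Gamma(X/G\times X/G,\,C\otimes(F_1^\vee\boxtimes F_2))\cong\RHom(F_1,F_2).
\]
\end{proposition}
\begin{proof}
Choose finitely many $T$-eigenfunctions generating $k[X]$. Choose $\Sigma$ so that none of their weights changes sign on a cone. Let $Z\subset X\times X\times\bar G$ be the closure of $\{(gx,x,g)\}$. Let $C$ be the derived pushforward of $\O_Z\otimes\O(nD)$ to $X\times X$, for an integer $n$ to be chosen. It is coherent because $\bar G$ is complete. Restriction to $X\times X\times G$ gives the map $C\to\Delta_*\O$.

We must show that the equivariant cohomology of $\O_Z\otimes\O(nD)\otimes(F_1^\vee\boxtimes F_2)$ with supports in $X\times X\times O_\sigma$ vanishes for each $\sigma\ne0$. Let $\K_\sigma$ be the derived restriction of $\O_Z$ to $X\times X\times\{z_\sigma\}$. It is bounded and coherent because $\bar G$ is smooth. We use the filtration \eqref{graded}, noting that cohomology commutes with filtered colimits of uniformly bounded complexes. By \eqref{acyclic}, the vanishing for $n\gg0$ will follow once we know that the $\tilde\lambda$-weights of the complex of $k[X\times X]$-modules
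\begin{equation}\label{bounded}
\K_\sigma\otimes(F_1^\vee\boxtimes F_2)
\end{equation}
are bounded below independently of $F_1,F_2\in\W$.

Let $f$ be one of the chosen generators, of weight $\beta$. If $x_1=u\tau u'x_2$ with $(u,\tau,u')\in B_u^+\times T\times B_u^-$, then
\[
f(u'x_2)=\beta(\tau)f(u^{-1}x_1).
\]
If $\la\lambda,\beta\ra>0$, then $\beta$ is regular on $\bar T_\sigma$ and vanishes at $z_\sigma$. So $f(x_2)=0$ whenever $(x_1,x_2,z_\sigma)\in Z$. If $\la\lambda,\beta\ra<0$, we get $f(x_1)=0$ in the same way. Thus $\K_\sigma$ is supported on the repeller $S=(X\times X)^{\tilde\lambda,-}$. As a graded complex it is therefore a finite extension of shifts of finitely generated graded $k[S]$-modules, and the weights of these are bounded below.

The fibers of $F_1^\vee\boxtimes F_2$ along $X^\lambda\times X^\lambda$ have $\tilde\lambda$-weights at least $-2\max_xh_x(\lambda)$. Lemma \ref{nakayama}, applied to $k[S]$, gives the required bound for \eqref{bounded}.
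\end{proof}

\subsection{External products}
The next lemma adapts the d\'evissage used in \cite{Ro,ELS} to the equivariant situation.

\begin{lemma}\label{kunneth}
Let smooth connected affine groups $G,G'$ act on finitely generated commutative $k$-algebras $B,B'$. The bounded derived category of finitely generated $G\times G'$-equivariant $B\otimes B'$-modules is classically generated by the products $M\otimes_kM'$ of finitely generated equivariant modules over $B$ and $B'$.
\end{lemma}
\begin{proof}
The minimal primes of an equivariant module are stable under the group. By filtering and noetherian induction, we may thus assume that $B,B'$ are domains and that the products generate the Serre subcategory $\mathcal S$ of modules whose support has no component dominating both factors. Let $\mathcal B$ be the quotient by $\mathcal S$. Its bounded derived category is the corresponding Verdier quotient \cite[Theorem 3.2]{Mi}. So it suffices to show that the products generate $D^b(\mathcal B)$.

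Let $K,K'$ be the fraction fields, and put $R=K\rtimes G(k)$ and $R'=K'\rtimes G'(k)$. Localization to $K\otimes K'$ has kernel $\mathcal S$. It identifies $\mathcal B$ with a full subcategory of the $R\otimes R'$-modules which is closed under subquotients. Indeed, a submodule descends by taking its preimage, and a morphism descends by means of its graph.

Every equivariant module is a quotient of a product, since every finite dimensional $G\times G'$-module is a quotient of an external tensor product. The localized factors have finite length. It is therefore enough to treat a quotient $N$ of $L\otimes_kL'$, where $L,L'$ are simple modules over $R,R'$ obtained by localization.

The division algebra $E=\End_R(L)$ is finite dimensional over $K^G$, because $K\otimes_{K^G}E$ embeds in $\End_K(L)$. Hence it is finite over its center, a finitely generated field. The same holds for $E'=\End_{R'}(L')$. As $k$ is perfect, $E\otimes_kE'$ is an Azumaya algebra over a localization of a smooth $k$-algebra. So it is noetherian of finite global dimension.

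The module $L\otimes L'$ is semisimple and isotypic over each of $R$ and $R'$. Applying $\Hom_R(L,-)$ and then $\Hom_{R'}(L',-)$ shows that its submodules have the form $J(L\otimes L')$, for right ideals $J\subset E\otimes E'$. Moreover $L\otimes L'$ is free over $E\otimes E'$. A finite projective resolution of $(E\otimes E')/J$ therefore gives a finite resolution of $N$ by summands of finite sums of copies of $L\otimes L'$.
\end{proof}

\begin{theorem}\label{smooth}
If $X$ is affine then $\W$ is smooth. In particular it has a classical generator.
\end{theorem}
\begin{proof}
Consider the exact functor which sends $C'\in\D(X/G\times X/G)$ to the $\W$-bimodule
\[
(F_1,F_2)\mapsto R\Gamma(C'\otimes(F_1^\vee\boxtimes F_2)).
\]
It sends the complex $C$ of Proposition \ref{diagonal} to the diagonal bimodule. By Lemma \ref{kunneth}, $C$ lies in the thick subcategory generated by a single product $E_1\boxtimes E_2^\vee$. This product is sent to
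\[
\RHom(-,E_1)\otimes_k\RHom(E_2,-)=\RHom(-,E_1')\otimes_k\RHom(E_2',-),
\]
where $E_1',E_2'\in\W$ are the images under the two adjoints of Corollary \ref{admissible}. This bimodule is representable, so the diagonal bimodule is perfect.

Fixing $F_2$, we also see that $\RHom(-,F_2)$ lies in the localizing subcategory generated by $\RHom(-,E_1')$. By compactness $E_1'$ classically generates $\W$. Hence $\W\cong\Perf(\REnd(E_1'))$, and $\REnd(E'_1)$ is smooth.
\end{proof}

\section{Coherent DG-algebras}\label{algebras}
\subsection{The affine case}
Let $X$ be affine. Put $R=k[X]^G$ and $H=\bigoplus_nH^{2n}(G,k[X])$. By Theorem \ref{tvdk}, $\Hom^*(F,F')$ is a finitely generated $H$-module for all $F,F'\in\D(X/G)$. Choose homogeneous generators $y_1,\dots,y_l$ of positive degree for the $R$-algebra $H$. For $y\in H$ of degree $d$ put $F/y=F\otimes\cone(y:\O[-d]\to\O)$. Write $F/\mathbf y^n=F/y_1^n/\cdots/y_l^n$.

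Call $F$ \emph{finite} if $\Hom^n(F,F)=0$ for $n\gg0$. Equivalently, every $y_a$ acts nilpotently on $F$. The finite objects form a thick subcategory. If $F$ is finite, then $\Hom^*(F,F')$ is finitely generated over $R$ for every $F'$.

Let $\A\subset\D(X/G)$ be a smooth thick subcategory, with classical generator $E$. Let $\A^f$ be its subcategory of finite objects.

\begin{lemma}\label{finite}
The object $E/\mathbf y$ classically generates $\A^f$.
\end{lemma}
\begin{proof}
It is finite, since $y^2$ acts by zero on $F/y$. If $F\in\A^f$, then $F$ is a summand of $F/\mathbf y^n$ for $n\gg0$. The latter is a finite extension of shifts of $F/\mathbf y$, which lies in the thick subcategory generated by $E/\mathbf y$.
\end{proof}

The proof of the next proposition uses the equivalence between torsion and complete objects of Dwyer and Greenlees \cite{DG}.

\begin{proposition}\label{duality}
Let $P$ be a classical generator of $\A^f$, and put $\Lambda=\REnd(P)$. Then $H^*(\Lambda)$ is finitely generated over $R$, and $\RHom(P,-):\A\to\D(\Lambda)$ is an equivalence.
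\end{proposition}
\begin{proof}
Let $\C=D(\REnd(E))$ be the ind-completion of $\A$. The action of $H$ and the operations $(-)/y$ extend to $\C$. The functor $\RHom(P,-):\C\to D(\Lambda)$ preserves coproducts and has a fully faithful left adjoint. So it has a fully faithful right adjoint. It therefore restricts to an equivalence from the right orthogonal of its kernel $P^\perp$ onto $D(\Lambda)$. We call the objects of this right orthogonal \emph{complete}.

\emph{Objects of $\A$ are complete.} For $y=y_a$ of degree $d$ and $N\in\C$, let $N[y^{-1}]$ be the homotopy colimit of $N\to N[d]\to N[2d]\to\cdots$. It lies in $P^\perp$, since $y$ is nilpotent on $P$. The fiber of $N\to N[y^{-1}]$ is a colimit of shifts of the $N/y^n$. Taking such fibers successively for $y_1,\dots,y_l$, we express $N$ as a finite extension of objects $N'[y_a^{-1}]$ and one object of the localizing subcategory generated by $P$. If $N\in P^\perp$, this last object also lies in $P^\perp$, and so it vanishes.

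Now let $F\in\A$. Since $\Hom^*(E,F)$ is bounded below and $d>0$, the Milnor sequence gives $\Hom^*(E[y^{-1}],F)=0$. As $E$ generates $\C$ under colimits, $\Hom^*(N'[y^{-1}],F)=0$ for all $N'\in\C$. Thus $F$ is complete. This proves full faithfulness.

\emph{Essential surjectivity.} Let $M$ be complete, with $\Hom^*(P,M)$ finitely generated over $R$. Then the same holds for $\Hom^*(E/\mathbf y,M)$. We claim that, for $F\in\A$ and $y=y_a$, if $\Hom^*(F/y,M)$ is finitely generated over $H$ then so is $Q=\Hom^*(F,M)$.

Indeed, $Q/yQ$ embeds in a shift of $\Hom^*(F/y,M)$, so it is finitely generated. In particular $y:Q^{n-d}\to Q^n$ is surjective for $n\ll0$. By completeness $\Hom^*(F[y^{-1}],M)=0$, so $\varprojlim_bQ^{n-bd}=0$. A tower of surjections with zero limit is zero. Hence $Q$ is bounded below, and the claim follows from the graded Nakayama lemma.

Applying the claim $l$ times, we find that $\Hom^*(E,M)$ is finitely generated over $H$. The ring $\Hom^*(E,E)$ is finite over $H$, hence noetherian. Lemma \ref{ghost} shows that $M\in\A$.
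\end{proof}

\subsection{Proof of Theorem \ref{main}(1),(2)}\label{gluing}
Choose any window datum. Let $\A=\widetilde\D_{-i}$ be one of the parts in Theorem \ref{sod}. For affine $U$ the category $\A(U)$ is smooth, by Theorem \ref{smooth} applied to the fixed locus of $\lambda_i$. This is (1).

The components of an object commute with restriction. Hence membership in $\A$ is a local condition. The restriction functors of $\A$ are essentially surjective: extend a coherent complex and take its $i$-th component. For arbitrary $U$, call $F\in\A(U)$ finite if $R\pi_{s*}(F^\vee\otimes F)$ is bounded. This condition is local, and for affine $U$ it is the earlier one.

We first extend finite objects, in the manner of \cite{BV}. Let $F\in\A(V)$ be finite and let $U$ be affine. Choose $F'\in\A(U)$ extending $F|U\cap V$, and take the classes $y_a$ for $U$. They are nilpotent on $F|U\cap V$. So for $n\gg0$ the finite object $F'/\mathbf y^n$ restricts on $U\cap V$ to $F\otimes_kC$, for a non-zero finite dimensional graded vector space $C$. By gluing, $F\otimes_kC$ extends to a finite object of $\A(U\cup V)$.

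Now take a finite affine cover $(U_b)$ of $X\quot G$. Extend a generator of each $\A(U_b)^f$ in this way, one open at a time, and take the direct sum. We obtain a finite object $P\in\A(X\quot G)$ which classically generates every $\A(U_b)^f$.

Any such $P$ classically generates $\A(U)^f$ for every affine $U$ (compare \cite[\S3.5]{SVdB}). To see this, cover $U$ by principal opens $U_f$ which are also principal in some $U_b$. Morphisms over $U_f$ are obtained by inverting $f$. By Lemma \ref{finite}, $P$ generates $\A(U_f)^f$. Let $M$ be an ind-object of $\A(U)$ with $\Hom^*(P,M)=0$. Then $\Hom^*(-,M)[f^{-1}]$ defines a cohomological functor on $\A(U_f)$ which kills $P$, and hence all finite objects. So $\Hom^*(F,M)=0$ for all $F\in\A(U)^f$. Thus $F$ lies in the localizing subcategory generated by $P$, and by compactness in the thick one.

Let $\Lambda_i$ be the sheaf of DG-algebras $R\pi_{s*}R\mathcal{H}om(P,P)$. It is coherent. By Proposition \ref{duality}, the functor
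\[
R\pi_{s*}R\mathcal{H}om(P,-):\A\to\widetilde\D_{\Lambda_i}
\]
is an equivalence over affine opens. Both sides are Zariski sheaves of DG-categories, so it is an equivalence over all opens.

It remains to prove (2). If (a) holds, all objects over $U$ are finite. Then $P$ generates $\A(U)$, and (b) follows from (1) by Morita invariance of smoothness. Lemma \ref{ghost} shows that (b) implies (c). If (c) holds, every part consists of finite objects. Then $\O$ is finite, which is (a).\qed

\section{The case that the bundles $M\otimes\O_X$ generate}\label{bundles}
\subsection{Large windows}
Let $X$ be a smooth closed $G$-subvariety of a self-dual representation $V$ which contains $\g$. We use the data $(V\otimes\O_X,t,\delta)$, with $\delta$ a rational character of $G$. Then $h=h_{t,\delta}$ does not depend on $x$. Let $\W(t,\delta)$ be the window for $X$, and $\R(t,\delta)$ the window for a point with the same $V$. The latter is generated by the finitely many simple $G$-modules it contains. Let $\G(t,\delta)\subset\W(t,\delta)$ be classically generated by the $M\otimes\O_X$ with $M\in\R(t,\delta)$.

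\begin{proposition}\label{large}
Assume that for every $\lambda$ the category $\D(X^\lambda/G^\lambda)$ is classically generated by the bundles $M\otimes\O_{X^\lambda}$, where $M$ runs through the finite dimensional $G^\lambda$-modules. Then there is $t_0$ such that $\G(t,\delta)=\W(t,\delta)$ for all $t\ge t_0$ and all $\delta$.
\end{proposition}
\begin{proof}
We use induction on $\dim V$. There are finitely many triples $(G^\lambda,X^\lambda,V^\lambda)$, and they satisfy the hypothesis. Choose $t_1\ge1$ which works for all those with $V^\lambda\ne V$.

\emph{Step 1: for $t\ge t_1$, the categories $\W(t_1,\delta)$ and $\G(t,\delta)$ classically generate $\W(t,\delta)$.} We fix $\delta$ and omit it from the notation. The sets of characters of the tori $T_x$ allowed in $\W(t)$ grow with $t$, are right continuous, and jump at a discrete set of rational numbers. So it suffices to show that $\W(s)$ and $\G(t)$ generate $\W(t)$ when $t_1\le s<t$ and $s$ is close to $t$.

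We apply \S\ref{weights} to $h_s$. Put $\epsilon=\frac14(t-s)\sup_{\nu\ne0}\|V\|_\nu/|\nu|$, so that
\[
h_t\le h_s+\epsilon|-|\le h_t+\epsilon|-| .
\]
Characters form a discrete set. Hence for $s$ close to $t$, $\W(t)$ consists of the objects of level $\le\epsilon$, and likewise for $\R(t)$. So $\W(t)$ is generated by $\W(s)$ and the parts $\Phi_\lambda\W_\lambda$ with $0<|\lambda|\le\epsilon$. We treat these by induction on $|\lambda|$.

If $V^\lambda=V$, then $h_s(\lambda)=h_t(\lambda)$. So $\Psi_\lambda$ vanishes on $\W(t)$, and the part is zero. Otherwise, by the choice of $t_1$, $\W_\lambda$ is generated by objects $M'\otimes\O_{X^\lambda}$ with $M'$ in the corresponding window for a point. Let $M$ be the complex $\Phi_\lambda M'$, formed for the point, and put $F=M\otimes\O_X$. By Proposition \ref{estimate} for the point, $M$ has level $\le|\lambda|$, so $F\in\G(t)$. Moreover $\Psi_\lambda F=M'\otimes\O_{X^\lambda}$, and $\Psi_\mu F=0$ for the other dominant $\mu$ of the same length. In the triangle \eqref{triangle} we therefore have $r(F')<|\lambda|$, by Lemma \ref{level}(1). Thus $\Phi_\lambda(M'\otimes\O_{X^\lambda})$ is generated by $F$ and the earlier parts.

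\emph{Step 2: $\W(t_1,\delta)\subset\G(t,\delta)$ for $t\gg0$, uniformly in $\delta$.} After twisting by a character we may assume that $\delta$ lies in a fixed bounded set. Then the objects of all $\W(t_1,\delta)$ have bounded level with respect to $h_{t_1,0}$. So they lie in the subcategory generated by finitely many parts. By Theorem \ref{smooth} and the hypothesis, they lie in the thick subcategory generated by a single $M\otimes\O_X$.

Let $T_0\subset T$ be the largest subtorus acting trivially on $V$. It is central, and it acts on $\W(t_1,\delta)$ with weight $\delta$. So for this window we only need the summand of $M$ of that $T_0$-weight. For a weight $\chi$ of this summand, $\chi-\delta$ is bounded and vanishes on $Y(T_0)$. Since $\nu\mapsto\|V\|_\nu$ is a norm modulo $Y(T_0)$, for $t\gg0$ we get
\[
\la\nu,\chi-\delta\ra\le\frac{t-1}4\|V\|_\nu\le\frac t4\|V\|_\nu-\frac14\|\g\|_\nu .
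\]
Hence the summand belongs to $\R(t,\delta)$.
\end{proof}

\subsection{Proofs of Proposition \ref{explicit} and Theorem \ref{main}(3)}
We check the hypothesis of Proposition \ref{large} for affine $X$. Suppose $\pi_{s*}$ is exact. The map $X^\lambda/G^\lambda\to X/G$ is affine, so global sections are exact on $X^\lambda/G^\lambda$ too. Every equivariant vector bundle on $X^\lambda$ is then a summand of some $M\otimes\O_{X^\lambda}$.

Suppose instead that $X$ is a representation. Then so is each $X^\lambda$. A finitely generated equivariant $k[X]$-module is the specialization at $s=1$ of a finitely generated graded equivariant $k[X][s]$-module, namely a Rees module. Resolve the latter by modules $M\otimes k[X][s]$. After finitely many steps the kernel is graded projective, so it has a finite filtration by such modules, as in Lemma \ref{nakayama}. Setting $s=1$ proves the hypothesis.

Now choose one $V$ into which all members of the induced affine cover of $X$ embed. Take $\delta=0$ and $t$ large. Let $M_i$ be the sum of the simple $G^{\lambda_i}$-modules in the window with datum $(V^{\lambda_i},t,\delta_{\lambda_i})$ for a point. Proposition \ref{large}, applied to the finitely many fixed loci, gives Proposition \ref{explicit}.

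If $\pi_{s*}$ is exact, we may take $P=\Phi_{\lambda_i}(M_i\otimes\O_{X^{\lambda_i}})$ in \S\ref{gluing}. Then
\[
\Lambda_i=(\End(M_i)\otimes\pi_*\O_{X^{\lambda_i}})^{G^{\lambda_i}}
\]
is ordinary. Its sections over an affine open form a smooth algebra by Theorem \ref{main}(2), so they have finite global dimension.\qed

\section{Obstructions to ordinary algebras}\label{obstructions}
\subsection{Proof of Theorem \ref{sharp}(1)}
An object of $\Perf(\Lambda)$, for $\Lambda$ coherent, has bounded self-extensions. So all parts consist of finite objects, and hence $\O$ is finite. This is the first assertion.

For the second, let $\eta\in H^n(G,k[X])$ with $n>0$. For a perfect complex $F$, the trace of $\eta\cdot1_F\in\Hom^n(F,F)$ is $\rk(F)\eta$. If $F$ corresponds to a projective module over an ordinary algebra, then $\Hom^n(F,F)=0$, so $\rk(F)\eta=0$. The rank is additive in triangles, and $\O$ is a finite extension of shifts of such objects. Hence $\eta=0$.\qed

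\subsection{Proof of Theorem \ref{sharp}(2)}
Let $k$ have characteristic $p>0$. Grade $B=k[u_1,u_2,v_1,v_2]$ by $\deg u_i=1$ and $\deg v_i=-1$. The derivation
\[
\partial=v_1^3\frac{\partial}{\partial u_1}+v_2^3\frac{\partial}{\partial u_2}
\]
has degree $-4$ and satisfies $\partial^p=0$. Together with the grading it defines an action on $\Spec B$ of
\[
G'=\alpha_p\rtimes G_m=\left\{\begin{pmatrix}a^3&0\\c&a^{-1}\end{pmatrix}\;\middle|\;c^p=0\right\}\subset\GL_2 .
\]
Put $X=\GL_2\times^{G'}\Spec B$. It is smooth and affine of dimension $7$, by \S\ref{connected}.

A $G'$-module is a graded $k[\partial]/(\partial^p)$-module. So $H^*(\GL_2,k[X])=H^*(G',B)$ is the cohomology of
\[
B_0\xrightarrow{\partial}B_{-4}\xrightarrow{\partial^{p-1}}B_{-4p}\xrightarrow{\partial}B_{-4p-4}\xrightarrow{\partial^{p-1}}B_{-8p}\to\cdots .
\]
The element $v_1^2v_2^2\in B_{-4}$ is a cocycle. It is not a coboundary, since $\im\partial\subset(v_1^3,v_2^3)$. Thus $H^1(\GL_2,k[X])\ne0$.

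On the other hand $\partial(u_i/v_i^3)=1$, so $B[v_i^{-1}]$ is free over $k[\partial]/(\partial^p)$. The modules $\ker\partial/\im\partial^{p-1}$ and $\ker\partial^{p-1}/\im\partial$ are finitely generated over $k[u_1^p,u_2^p,v_1,v_2]$, and they are therefore killed by powers of $v_1$ and $v_2$. So their degrees are bounded below, and $H^n(\GL_2,k[X])=0$ for $n\gg0$. By Theorem \ref{tvdk}, $\Hom^*(F,F')$ is bounded for all $F,F'\in\D(X/\GL_2)$.

Suppose that a part of some semi-orthogonal decomposition is $\D(\Lambda)$, for an ordinary algebra $\Lambda$ finite over $R=k[X]^{\GL_2}$. Let $M$ be a finitely generated $\Lambda$-module. Then $\Ext^*_\Lambda(M,S)$ is bounded for every simple module $S$. Only finitely many simple modules lie over a given maximal ideal of $R$, so $M$ has finite projective dimension at that ideal. The locus in $\Spec R$ where a given syzygy of $M$ is projective is open. By quasi-compactness $M$ has finite projective dimension, and so $\D(\Lambda)=\Perf(\Lambda)$. If all parts were of this form, Theorem \ref{sharp}(1) would give $H^1(\GL_2,k[X])=0$, a contradiction.\qed

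\end{document}
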